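# A Short Proof of Bleher's Formula for the Energy Levels of a Surface of Revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher proved that on a surface of revolution of simple structure satisfying a Diophantine hypothesis, the remainder in Weyl's law equals $R^{2/3}\Phi(R)+R^{1/2}F(R)$. Here $\Phi$ is a finite sum of periodic functions, $F$ is almost periodic of class $B^2$, and both expand over the closed geodesics. We give a short proof of this theorem. After a smooth cut-off, the terms of the Poisson series, viewed as functions of $R$, have spectra with small overlap, so Plancherel's theorem controls the tail of the series. The overlap is bounded by an elementary count that does not involve curvature. No uniform asymptotics near inflection points or corners are needed.

## 1. Introduction

Let $M$ be a smooth sphere of revolution with metric $ds^2+f(s)^2d\varphi^2$, $0\le s\le L$. We assume that $M$ has *simple structure*: the only critical point of $f$ is a nondegenerate maximum $s_{\max}$. We normalize $f(s_{\max})=1$.

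A geodesic with Clairaut integral $I\in(0,1)$ oscillates in the band $\{f\ge I\}$. One full oscillation has length $\tau(I)$ and makes $1+\omega(I)$ turns around the axis, where
$$
\tau(I)=2\int_{f>I}\frac{ds}{\sqrt{1-I^2f^{-2}}},\qquad
\omega(I)=\frac1\pi\int_{f>I}\frac{If^{-2}\,ds}{\sqrt{1-I^2f^{-2}}}-1. \tag{1.1}
$$
These functions extend continuously to $[-1,1]$, with $\tau$ even and $\omega$ odd. Since $\tau(0)=2L$ and $\tau(1)=2\pi|f''(s_{\max})|^{-1/2}$, we have $\min\tau>0$.

Following [Ble2], we count oriented, possibly multiple, closed geodesics up to rotation. Thus a *closed geodesic* is a pair
$$
\gamma=(I,m),\qquad |I|\le1,\quad m\in\{1,2,\dots\},\quad m\,\omega(I)\in\mathbf Z,
$$
and its length is $|\gamma|=m\tau(I)$. For $I=\pm1$ this is a convention, which selects the multiples of the equator that are counted.

**Twist Hypothesis (TH).** *The derivative $\omega'$ has no zeros in $[0,1]$.*

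Let $N(R)$ be the number of eigenvalues of $-\Delta$ not exceeding $R^2$, and put
$$
\Lambda(R)=N(R)-\frac{\operatorname{Vol}M}{4\pi}R^2 .
$$
On any closed surface $\Lambda(R)=O(R)$ by Hörmander's theorem [Hör]. Duistermaat and Guillemin [DG] improved this to $o(R)$ when the periodic geodesics have measure zero. For generic surfaces of revolution of simple structure, Colin de Verdière [CdV1], [CdV2] obtained $O(R^{2/3})$. Almost periodicity of the normalized remainder was established by Heath-Brown [H-B] for the circle problem, by Bleher [Ble1] for convex ovals, and by Bleher [Ble2] in the present setting. The subject is reviewed in [Ble3].

Recall that the Besicovitch class $B^2$ consists of the limits of trigonometric polynomials in the seminorm
$$
\|F\|_{B^2}^2=\limsup_{T\to\infty}\frac1T\int_1^T|F(R)|^2\,dR .
$$
Let $\theta(I)=1$ for $|I|<1$ and $\theta(\pm1)=1/2$. For $\gamma=(I,m)$ with $\omega'(I)\ne0$ define
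$$
A(\gamma)=\frac{(-1)^m\,\theta(I)}{\pi\,|\omega'(I)|^{1/2}\,m^{3/2}},\qquad
\phi(\gamma)=\frac\pi2+\frac\pi4\operatorname{sgn}\omega'(I). \tag{1.2}
$$

**Theorem 1.1** (Bleher). *If $M$ has simple structure and satisfies TH, then $\Lambda(R)=R^{1/2}F(R)$, where $F\in B^2$ has the Fourier series $\sum_\gamma A(\gamma)\cos(|\gamma|R-\phi(\gamma))$.*

This is the case $K=0$ of a theorem in which $\omega$ may have critical points.

**Diophantine Hypothesis (DH).** *The zeros of $\omega'$ in $[0,1]$ are finitely many points $0<I_1<\dots<I_K<1$, and $\omega''(I_j)\neq0$ for all $j$. Each $\omega(I_j)$ either is rational or satisfies, for some $c>0$ and $0<\zeta<1$,*
$$
|\omega(I_j)-p/q|\ge c\,q^{-2-\zeta}\qquad(p\in\mathbf Z,\ q\ge1). \tag{1.3}
$$

**Theorem 1.2** (Bleher). *If $M$ has simple structure and satisfies DH, then*
$$
\Lambda(R)=R^{2/3}\sum_{j:\ \omega(I_j)\in\mathbf Q}\Phi_j(R)+R^{1/2}F(R). \tag{1.4}
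$$
*Here $\Phi_j$ is the continuous periodic function*
$$
\Phi_j(R)=\frac{\Gamma(1/3)}{3^{1/6}\pi^{4/3}|\omega''(I_j)|^{1/3}}
\sum_{\gamma=(\pm I_j,m)}(-1)^m m^{-4/3}\sin(|\gamma|R), \tag{1.5}
$$
*and $F\in B^2$ has the Fourier series*
$$
\sum_{\gamma=(I,m):\ \omega'(I)\ne0}A(\gamma)\cos(|\gamma|R-\phi(\gamma)). \tag{1.6}
$$
*More precisely, the finite sum $F_Q$ of the terms of (1.6) with $m\le Q$ satisfies*
$$
\|F-F_Q\|_{B^2}^2\le CQ^{-1/3}. \tag{1.7}
$$

*Remark.* We have corrected two constants in the arXiv version of [Ble2].

- The weight $1/2$ of the equator appears in Theorem 4.1 there, but not in its formula (1.11).
- Its formula (1.14) omits $|\omega''(I_j)|^{-1/3}$, whose counterpart is present in its (4.10), and has a different numerical factor. The factor in (1.5) is computed in Lemma 3.3 below.

The corollary on the limit distribution of $F$ in [Ble2] is deduced from Theorem 1.2 and general facts about $B^2$. We do not repeat that deduction.

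The only earlier proof of Theorem 1.2 known to us is that of [Ble2]. It replaces the terms of a two-dimensional Poisson series by pure exponentials before estimating the tail. This requires two partitions of unity, uniform Airy and Fresnel asymptotics, and a weighted $2/3$-estimate for lattice points near a cusped curve. The errors caused by quantization and by smoothing need two further mean square estimates.

We estimate the tail while its terms are still integrals. We then need only the size of each integral (Lemma 3.2) and the overlap of their spectra (Lemma 4.2). One monotonicity argument removes both the quantization error and the smoothing error. Like [Ble2], we start from Colin de Verdière's description of the spectrum. Beyond that we quote only textbook analysis, and no lattice-point estimate.

Several ingredients are borrowed. The identities (2.2) and the spacing argument in Lemma 4.3 are from [Ble2], and are proved again here. Counting by rows and applying Poisson summation to the resulting sawtooth sum is van der Corput's method (see [GK]). The work closest to our mean square estimate is that of Iosevich, Sawyer and Seeger on upper bounds for convex domains. In [ISS1] they combine a $2/3$-estimate for the polar domain with an integrable weight at flat points. In [ISS2] they avoid asymptotic expansions by using dyadic cut-offs and Plancherel's theorem in the dilation parameter. What we add is the single cut-off (3.1) and the count in Lemma 4.2. That count works at Jarník's scale [Jar] but needs no convexity.

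Section 2 reduces $\Lambda(R)$ to exponential sums, and Section 3 converts these into oscillatory integrals. Section 4 derives the mean square estimate from two counting lemmas, which are proved in Section 5. Section 6 completes the proof of Theorem 1.2.

Throughout, DH is assumed and $e(t)=e^{2\pi it}$. The positive constants $c,C$ and the $O$-constants depend only on $M$ and on two cut-off functions fixed below, unless a subscript indicates otherwise.

## 2. Quasi-Classical Reduction

Define
$$
g(x)=|x|+\frac1\pi\int_{f>|x|}\sqrt{1-x^2f^{-2}}\,ds,\qquad p(x)=(g(x),x),\qquad |x|\le1 .
$$
We use the following result of [CdV2, Section 6], which is also quoted in [Ble2, Section 2].

**Theorem CdV.** *Let $M$ have simple structure. There is a positive function $X\in C^\infty(\mathbf R^2\setminus\{0\})$, homogeneous of degree one, such that the eigenvalues of $-\Delta$, with multiplicity, are*
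$$
E_{kl}=X(k+\tfrac12,\,l)^2+O(1),\qquad k,l\in\mathbf Z,\quad |l|\le k. \tag{2.1}
$$
*In the sector $p_1\ge|p_2|$, the level set $X=1$ is the curve $\{p(x):|x|\le1\}$.*

For $0<|x|<1$, differentiation under the integral sign and (1.1) give
$$
g'=-\omega,\qquad \det(p,p')=g+x\omega=\frac{\tau}{2\pi}. \tag{2.2}
$$
Differentiating $X(p(x))=1$ gives $\partial_2X=\omega\,\partial_1X$ at $p(x)$. Euler's identity then gives $\partial_1X(p(x))=2\pi/\tau(x)$. By continuity and homogeneity, $\partial_1X\ge c$ in the whole sector. The implicit function theorem now shows that $g\in C^\infty[-1,1]$, so (2.2) holds on all of $[-1,1]$.

We also have $g(\pm1)=1$ and, by Fubini's theorem,
$$
\int_{-1}^1(g(x)-|x|)\,dx=\frac12\int_0^Lf\,ds=\frac{\operatorname{Vol}M}{4\pi}. \tag{2.3}
$$

Let $T$ be large and put $\delta=T^{-2/3}$. Fix a smooth probability density $\kappa$ supported in $[1,2]$, and set
$$
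\beta_m=\frac{(-1)^m}{\pi m},\qquad
\beta_m^\pm=\beta_m\int e(\pm m\delta v)\kappa(v)\,dv,\qquad
S_m(R)=\sum_{|l|\le R}e\bigl(mRg(l/R)\bigr).
$$
Then $|\beta_m^\pm|\le1/m$, and
$$
|\beta_m^\pm|\le Cm^{-1}(1+m\delta)^{-3},\qquad |\beta_m^\pm-\beta_m|\le C\min(\delta,m^{-1}). \tag{2.4}
$$

**Lemma 2.1.** *For $T\le R\le2T$,*
$$
\operatorname{Im}\sum_{1\le m\le T}\beta_m^-S_m(R)-CT^{1/3}\ \le\ \Lambda(R)\ \le\
\operatorname{Im}\sum_{1\le m\le T}\beta_m^+S_m(R)+CT^{1/3}.
$$

*Proof.* Let $N_l$ be the number of $k\ge|l|$ with $E_{kl}\le R^2$. If $|l|>R$, then
$$
X(k+\tfrac12,l)\ge X(|l|,l)+c/2>R+c/2,
$$
so $N_l=0$ by (2.1).

If $|l|\le R$, put $t_l=Rg(l/R)\ge|l|$, so that $X(t_l,l)=R$. The difference $X(k+\frac12,l)^2-R^2$ has the sign of $k+\frac12-t_l$, and its modulus is at least $cR\,|k+\frac12-t_l|$. When $|k+\frac12-t_l|\ge\delta$, this exceeds the error in (2.1). Hence for $1\le v\le2$,
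$$
\lfloor t_l+\tfrac12-\delta v\rfloor-|l|\ \le\ N_l\ \le\ \lfloor t_l+\tfrac12+\delta v\rfloor-|l|. \tag{2.5}
$$
The function $\lfloor t+\frac12\rfloor-t$ has the Fourier series $\operatorname{Im}\sum_{m\ge1}\beta_me(mt)$. Therefore
$$
\int\lfloor t+\tfrac12\pm\delta v\rfloor\,\kappa(v)\,dv=t+\operatorname{Im}\sum_{1\le m\le T}\beta^\pm_me(mt)+O(\delta),
$$
where (2.4) was used to discard the terms with $m>T$.

Average (2.5) against $\kappa$ and sum over $l$. The errors add up to $O(T\delta)=O(T^{1/3})$. It remains to evaluate $\sum_l(t_l-|l|)$. The function $Rg(t/R)-|t|$, extended by zero outside $[-R,R]$, is continuous, and its derivative has total variation $O(1)$. By the trapezoidal rule and (2.3), the sum equals $R^2\operatorname{Vol}M/4\pi+O(1)$. ∎

## 3. Oscillatory Integrals

For $n=(m,k)\in\mathbf Z^2$ with $m\ge1$, put
$$
\psi_n(x)=n\cdot p(x)=mg(x)+kx,\qquad\text{so that}\qquad\psi_n'=k-m\omega .
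$$
Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$. For real $R$ define
$$
U_n(R)=\int_{-1}^1e(R\psi_n)\,dx,\qquad J_n(R)=\int_{-1}^1\chi(\psi_n')\,e(R\psi_n)\,dx. \tag{3.1}
$$
The integral $J_n$ vanishes unless $n$ belongs to
$$
\mathcal N=\{(m,k)\in\mathbf Z^2:\ m\ge1,\ |k|\le(1+\max|\omega|)\,m\}.
$$
The points $\pm I_j$ divide $[-1,1]$ into $2K+1$ intervals, on each of which every $\psi_n'$ is monotone.

**Lemma 3.1.** *For $R\ge1$,*
$$
R\,|U_n(R)-J_n(R)|\le C,\qquad S_m(R)=R\sum_kJ_{(m,k)}(R)+O(1+m^2/R).
$$

*Proof.* Let $b(u)=(1-\chi(u))/(2\pi iu)$. Integration by parts gives
$$
R(U_n-J_n)=\Bigl[b(\psi_n')e(R\psi_n)\Bigr]_{-1}^1-\int_{-1}^1b'(\psi_n')\,\psi_n''\,e(R\psi_n)\,dx. \tag{3.2}
$$
The modulus of the right side is at most $2\|b\|_\infty+(2K+1)\|b'\|_{L^1}$. This proves the first assertion.

Poisson's formula for compactly supported functions of bounded variation gives $S_m=R\sum_kU_{(m,k)}+O(1)$, with symmetric summation in $k$. So it suffices to sum (3.2) over $k$.

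Up to a factor of modulus one, the boundary terms at $x=\pm1$ add up to $\sum_kb(k-m\omega(\pm1))\,e(\pm kR)$. Shift $k$ by the integer part of $m\omega(\pm1)$, which is allowed because the terms tend to zero. For $0\le u<1$ and $k\ne0$ we have $b(k-u)=(2\pi ik)^{-1}+O(k^{-2})$. Since $\sum_{k\ge1}k^{-1}\sin2\pi kR$ is bounded, the boundary terms contribute $O(1)$.

The integral in (3.2) equals
$$
R^{-1}\int_{-1}^1b_1(\psi_n')\,\psi_n''\;d\,e(R\psi_n),\qquad b_1(u)=\frac{b'(u)}{2\pi iu}.
$$
Integrate by parts once more. We have $|\psi_n''|+|\psi_n'''|\le Cm$, and $\sum_k(|b_1|+|b_1'|)(k-u)\le C$ for all real $u$. Hence these integrals contribute $O(m^2/R)$ in total. ∎

Let $V=\{\pm\omega(I_1),\dots,\pm\omega(I_K)\}$ be the set of critical values of $\omega$. We call $n$ *resonant* if $k/m\in V$, and we put
$$
W(t)=1+\sum_{\alpha\in V}|t-\alpha|^{-1/2}.
$$

**Lemma 3.2.** *For nonresonant $n$ and all real $R\ne0$,*
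$$
|J_n(R)|^2\le\frac{C\,W(k/m)}{m|R|}.
$$

*Proof.* Let $t=k/m$ and $\varepsilon>0$. The critical points of $\omega$ are nondegenerate, so $|\omega'(x)|^{-1}\le CW(\omega(x))$. Substituting $u=\omega(x)$ on each interval of monotonicity, we get
$$
\operatorname{meas}\{x:|\omega(x)-t|\le\varepsilon\}\le C\int_{t-\varepsilon}^{t+\varepsilon}W(u)\,du\le C\varepsilon W(t).
$$
The last inequality holds for each term of $W$, as one sees by treating $|t-\alpha|\ge2\varepsilon$ and $|t-\alpha|<2\varepsilon$ separately.

The rest of $[-1,1]$ consists of boundedly many intervals on which $\psi_n'$ is monotone and $|\psi_n'|\ge m\varepsilon$. On each of them, the supremum and the total variation of $\chi(\psi_n')/\psi_n'$ are $O(1/(m\varepsilon))$. One integration by parts there yields
$$
|J_n(R)|\le C\varepsilon W(t)+\frac{C}{m\varepsilon|R|}.
$$
Take $\varepsilon=(m|R|W(t))^{-1/2}$. ∎

We shall need asymptotics only along finitely many fixed directions $k/m$.

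**Lemma 3.3.** *Fix a rational number $t$. For all $n$ with $k/m=t$ and all $R\ge1$,*
$$
U_n(R)=\sum_{I:\ \omega(I)=t}a_I(mR)\,e^{im\tau(I)R}+O_t\bigl((mR)^{-2/3}\bigr),
$$
*where*
$$
a_I(\lambda)=\begin{cases}
\theta(I)\,|\lambda\omega'(I)|^{-1/2}\,e^{-(i\pi/4)\operatorname{sgn}\omega'(I)}&\text{if }\omega'(I)\neq0,\\[1mm]
3^{-1/6}\,\Gamma(1/3)\,|\pi\lambda\omega''(I)|^{-1/3}&\text{if }\omega'(I)=0.
\end{cases}
$$

*Proof.* This is the classical stationary phase formula [Erd, §2.9] for the fixed phase $2\pi(g(x)+tx)$ and the large parameter $\lambda=mR$. By (2.2), the stationary points are the solutions of $\omega(I)=t$, and at $x=I+u$ the phase equals
$$
\tau(I)-\pi\omega'(I)u^2-\tfrac\pi3\omega''(I)u^3+O(u^4).
$$
The leading terms are read off from
$$
\int_{\mathbf R}e^{iau^2}du=\Bigl|\frac\pi a\Bigr|^{1/2}e^{(i\pi/4)\operatorname{sgn}a},\qquad
\int_{\mathbf R}e^{iau^3}du=\frac{\Gamma(1/3)}{\sqrt3\,|a|^{1/3}}.
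$$
A stationary endpoint is quadratic by DH and gives half of the first integral. The error is $O_t(\lambda^{-2/3})$ from cubic points, and $O_t(\lambda^{-1})$ from quadratic points and endpoints. ∎

## 4. Mean Square Estimate

**Theorem 4.1.** *Let $1\le Q\le T$ and $H(R)=\sum z_nJ_n(R)$, where the sum runs over the nonresonant $n\in\mathcal N$ with $Q<m\le T$, and $|z_n|\le1/m$. Then*
$$
\int_T^{2T}|H(R)|^2\,dR\le CQ^{-1/3}.
$$

By (3.1), the function $J_n$ contains only the frequencies $\psi_n(x)$ with $|\psi_n'(x)|\le1$. We enlarge this set slightly, to
$$
\Sigma_n=\bigl\{y\in\mathbf R:\ |\psi_n'(x)|\le1\ \text{ and }\ |\psi_n(x)-y|\le1/m\ \text{ for some }x\in[-1,1]\bigr\}.
$$
Let $D(y)$ be the number of $n\in\mathcal N$ with $y\in\Sigma_n$. The following two lemmas are proved in Section 5.

**Lemma 4.2** (overlap of spectra). *If $y\in\Sigma_{(m,k)}$, then $D(y)\le Cm^{2/3}$.*

**Lemma 4.3** (small denominators). *The sum of $m^{-7/3}W(k/m)$ over the nonresonant $n\in\mathcal N$ with $m>Q$ is at most $CQ^{-1/3}$.*

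*Proof of Theorem 4.1.* Put
$$
w(r)=\frac{\sin^2r}{r}=\int_0^1\sin(2ru)\,du,\qquad v_n(R)=w(R/T)\,J_n(R).
$$
By Lemma 3.2,
$$
\|v_n\|_{L^2(\mathbf R)}^2\le\frac{C\,W(k/m)}{m}\int_{\mathbf R}\frac{w(r)^2}{|r|}\,dr\le\frac{C\,W(k/m)}m .
$$
The factor $w(R/T)$ has frequencies of modulus at most $1/(\pi T)\le1/m$. Hence the Fourier transform $\hat v_n(y)=\int v_n(R)e(-yR)\,dR$ is supported in $\Sigma_n$. By Cauchy's inequality and Lemma 4.2,
$$
\Bigl|\sum z_n\hat v_n(y)\Bigr|^2\le D(y)\sum|z_n\hat v_n(y)|^2\le C\sum m^{-4/3}|\hat v_n(y)|^2 .
$$
Since $w\ge1/3$ on $[1,2]$, Plancherel's theorem and Lemma 4.3 give
$$
\int_T^{2T}|H|^2\,dR\le9\,\Bigl\|\sum z_nv_n\Bigr\|^2_{L^2(\mathbf R)}\le C\sum m^{-7/3}W(k/m)\le CQ^{-1/3}.\qquad∎
$$

## 5. Proof of the Counting Lemmas

*Proof of Lemma 4.2.* Fix $y$ and put $Y=1+|y|$. For each $n$ with $y\in\Sigma_n$, choose a point $x_n$ as in the definition of $\Sigma_n$. By (2.2), $\psi_n=m\tau/2\pi+x\psi_n'$, so $|y-m\tau(x_n)/2\pi|\le2$. Thus all these $n$ satisfy $cY\le m\le CY$, and it suffices to prove $D(y)\le CY^{2/3}$.

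Attach to each such $n$ the interval
$$
\{x\in[-1,1]:\ |x-x_n|\le Y^{-2/3}\},
$$
whose length is at least $Y^{-2/3}$. Since $|\psi_n''|\le CY$, on this interval we have
$$
|n\cdot p'(x)|\le CY^{1/3},\qquad|n\cdot p(x)-y|\le CY^{-1/3}. \tag{5.1}
$$

Let $\mu(x)$ be the number of these intervals containing $x$. If $\mu(x)\ge1$, subtract one of the corresponding vectors $n$ from each of the others. This gives $\mu(x)-1$ distinct nonzero vectors $d\in\mathbf Z^2$. By (5.1) and the bound $\det(p,p')\ge c$, they satisfy
$$
|d|\le CY^{1/3},\qquad|d\cdot p(x)|\le CY^{-1/3}. \tag{5.2}
$$

The bound $\det(p,p')\ge c$ also shows that $|p|\ge c$, and that the polar angle of $p(x)$ increases from $-\pi/4$ to $\pi/4$ with speed at least $c$. So for fixed $d\ne0$, the second inequality in (5.2) holds on a set of $x$ of measure at most $CY^{-1/3}/|d|$. Integrating over $x$, we obtain
$$
Y^{-2/3}D(y)\le\int_{-1}^1\mu(x)\,dx\le2+CY^{-1/3}\sum_{0<|d|\le CY^{1/3}}\frac1{|d|}\le C.\qquad∎
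$$

*Proof of Lemma 4.3.* By dyadic summation it suffices to show, for $P\ge1$, that
$$
\sum W(k/m)\le CP^2, \tag{5.3}
$$
where the sum runs over the nonresonant $n\in\mathcal N$ with $P<m\le2P$.

The constant term of $W$ contributes $O(P^2)$. Fix $\alpha\in V$ and write
$$
|k/m-\alpha|^{-1/2}=m^{1/2}|k-m\alpha|^{-1/2}.
$$
For each $m$, the values of $k$ with $|k-m\alpha|\ge1/2$ contribute $O(m)$, and at most one $k$ remains. If $\alpha$ is rational, the remaining term is $O(m^{1/2})$, because $k\ne m\alpha$.

If $\alpha$ is irrational, then by (1.3) the points $m\alpha$, $0\le m\le2P$, are $cP^{-2}$-separated modulo $1$, and one of them is $0$. The remaining terms therefore add up to at most
$$
(2P)^{1/2}\cdot2\sum_{1\le j\le2P}(cjP^{-2})^{-1/2}\le CP^2 .
$$
This proves (5.3). ∎

## 6. Expansion over Closed Geodesics

*Proof of Theorem 1.2.* The series (1.5) converges absolutely, and its frequencies are multiples of $\tau(I_j)$. So $\Phi_j$ is continuous and periodic. Write $\Phi=\sum\Phi_j$ and define $F$ by (1.4). We prove (1.7).

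Fix $Q\ge1$, let $T\ge Q$ be large, and let $T\le R\le2T$. By (2.4),
$$
\sum_{m\le T}|\beta_m^\pm|\,(1+m^2/R)\le C(\log T+\delta^{-2}T^{-1})\le CT^{1/3}.
$$
Hence Lemmas 2.1 and 3.1 give
$$
\Lambda^--CT^{1/3}\le\Lambda\le\Lambda^++CT^{1/3},\qquad
\Lambda^\pm(R)=R\operatorname{Im}\sum_{n\in\mathcal N,\ m\le T}\beta_m^\pm J_n(R). \tag{6.1}
$$
Let $H^\pm(R)$ be the part of the last sum in which $n$ is nonresonant and $m>Q$. By Theorem 4.1,
$$
\frac1T\int_T^{2T}R\,|H^\pm(R)|^2\,dR\le CQ^{-1/3}. \tag{6.2}
$$

In all other terms either $m\le Q$ or $k/m\in V$, so $k/m$ lies in a finite set depending only on $Q$. In these terms replace $J_n$ by $U_n$, using Lemma 3.1, and then apply Lemma 3.3. The resulting error in $\Lambda^\pm$ is at most
$$
C_Q\sum_{m\le T}\frac1m\bigl(1+R\,(mR)^{-2/3}\bigr)\le C_QT^{1/3}.
$$
What remains is the sum of
$$
R\operatorname{Im}\bigl(\beta^\pm_m\,a_I(mR)\,e^{i|\gamma|R}\bigr) \tag{6.3}
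$$
over the closed geodesics $\gamma=(I,m)$ with $m\le T$ for which $m\le Q$ or $\omega(I)\in V$. These fall into three classes.

*(a) $\omega'(I)=0$.* Every such $\gamma$ with $m\le T$ occurs. If we replace $\beta_m^\pm$ by $\beta_m$ and include the terms with $m>T$, the sum becomes exactly $R^{2/3}\Phi(R)$. By (2.4), the change is at most
$$
CR^{2/3}\sum_{m\ge1}m^{-1/3}\min(\delta,m^{-1})\le CT^{2/3}\delta^{1/3}=CT^{4/9}.
$$

*(b) $\omega'(I)\ne0$ and $m\le Q$.* Every such $\gamma$ occurs. With $\beta_m$ in place of $\beta^\pm_m$, the term (6.3) equals
$$
R^{1/2}A(\gamma)\sin\bigl(|\gamma|R-\tfrac\pi4\operatorname{sgn}\omega'(I)\bigr)=R^{1/2}A(\gamma)\cos(|\gamma|R-\phi(\gamma)).
$$
So this class contributes $R^{1/2}\bigl(F_Q(R)+O_Q(\delta)\bigr)$.

*(c) $\omega'(I)\neq0$ and $m>Q$.* Here $I$ lies in the finite set $\omega^{-1}(V)$, which does not depend on $Q$. The contribution is at most
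$$
CR^{1/2}\sum_{m>Q}m^{-3/2}\le CR^{1/2}Q^{-1/2}.
$$

Insert (a)–(c) into (6.1), subtract $R^{2/3}\Phi(R)$, and divide by $R^{1/2}$. On $[T,2T]$ we obtain
$$
|F-F_Q|\le R^{1/2}\bigl(|H^+|+|H^-|\bigr)+CQ^{-1/2}+C_QT^{-1/18}.
$$
Together with (6.2), this gives
$$
\limsup_{T\to\infty}\frac1T\int_T^{2T}|F-F_Q|^2\,dR\le CQ^{-1/3}.
$$
Splitting $[1,T]$ into $[T/2,T]$, $[T/4,T/2]$, and so on, we get (1.7). In particular $F\in B^2$.

By (1.7), each Fourier coefficient of $F$ is the limit of the corresponding coefficient of $F_Q$. Since $|\gamma|\ge m\min\tau$, that coefficient does not depend on $Q$ once $Q$ is large. Hence the Fourier series of $F$ is (1.6), with geodesics of equal length collected together. This proves Theorem 1.2, and with it Theorem 1.1. ∎
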